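\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:toric}}
\newtheorem*{introB}{Theorem \ref{thm:plane}}
\newtheorem*{introC}{Theorem \ref{thm:complexity}}
\newtheorem*{introD}{Theorem \ref{thm:negative}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Psef}{\overline{\operatorname{Eff}}{}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
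\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Effectivity of nef cycles on Hilbert schemes of points]{Effectivity of higher codimension nef cycles on Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In intermediate codimension, a nef class can lie outside the pseudoeffective cone. We prove that this never happens on the Hilbert scheme of $m$ points of a smooth projective toric surface other than $\PP^2$: for every $m$ and in every codimension, each nef class is the class of an effective cycle. For $\PP^2$ we prove pseudoeffectivity for all $m$ in dimension and codimension at most seven. We also prove it in every codimension on varieties of complexity at most three, such as $\Hilb_3\PP^n$. In contrast, the statement fails on the Hilbert schemes of every surface with $p_g>0$, on those of a rational surface, and on a Fano variety.
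\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a smooth complex projective variety $Y$, write $\Hilb_m Y$ for the Hilbert scheme of its subschemes of length $m$. When $Y$ is a surface this is a smooth variety of dimension $2m$ \cite{Fo68}. A great deal is known about its homology (\cite{ES87}, \cite{MS90}, \cite{HS96}, \cite{N99}) and, for $\PP^2$, about its cones of divisors (\cite{ABCH13}, \cite{Hu16}). Far less is known about its cones of cycles of intermediate dimension. Ryan and Stathis \cite{RS21} computed the nef cones of $\Hilb_3\PP^2$ in codimensions $2$ and $3$, and Moreland \cite{M24} did the same for $\Hilb_3\PP^3$. In both computations the generators turn out to be effective.

This is not a formality. Grothendieck asked in 1964 whether nef classes are pseudoeffective, and whether products of nef classes are nef. Debarre, Ein, Lazarsfeld and Voisin \cite{DELV11} found counterexamples on abelian varieties, and Ottem \cite{O15} found some on hyperk\"ahler fourfolds. Li \cite{L15} answered both questions positively for spherical varieties. The arguments of \cite{L15}, \cite{RS21} and \cite{M24} all use a group with finitely many orbits. The automorphism group of a surface has infinitely many orbits on $\Hilb_m$ once $m$ is large.

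In this paper we address Grothendieck's first question for an arbitrary number of points, without computing either cone. Our main result is the following.

\begin{introA}
Let $S$ be a smooth projective toric surface other than $\PP^2$, and let $m\ge1$. The diagonal of $\Hilb_m S$ is rationally equivalent to a sum of products $V_i\times W_i$ of subvarieties. Every nef class in the Chow ring of $\Hilb_m S$, of any codimension, is a nonnegative integer combination of the classes $[W_i]$.
\end{introA}

For Hirzebruch surfaces we write the $V_i$ and $W_i$ down, and they form dual bases of the Chow ring. For the plane we obtain the following range.

\begin{introB}
For every $m$, the nef classes of dimension or codimension at most $7$ on $\Hilb_m\PP^2$ are pseudoeffective. In particular all nef classes are pseudoeffective when $m\le7$.
\end{introB}

One of our tools also extends Li's answer from spherical varieties, which have complexity zero, to the largest possible range of complexities.

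\begin{introC}
On a smooth projective variety with a reductive group action of complexity at most $3$, nef classes are pseudoeffective and products of nef classes are nef.
\end{introC}

This applies to $\Hilb_3\PP^n$ for every $n$ and in every codimension. Lastly, we show that Theorem \ref{thm:toric} depends strongly on the surface.

\begin{introD}
There are nef classes that are not pseudoeffective on $\Hilb_m S$ for every surface $S$ with $p_g>0$ and every $m\ge2$, in each codimension from $2$ to $2m-2$. Such classes also exist on $\Hilb_m S$ for a certain rational surface $S$ and every $m\ge 2$, and on the square of any smooth cubic fourfold, which is Fano.
\end{introD}

To prove Theorem \ref{thm:toric} we degenerate the diagonal using a $\C^*$-action along a ruling of $S$. A dimension count shows that each component of the limit is dominated by a component of a fiber product $V\times_BW$, where $B$ parametrizes fibers of the ruling. The main point is that these fiber products are irreducible, although neither factor need be equidimensional over $B$. The decomposition of the diagonal of $B$ then gives the theorem.

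\begin{remark}
We do not know whether $\Hilb_m\PP^2$ has nef classes that are not pseudoeffective in codimensions $8,\dots,2m-8$. Every nontrivial $\C^*$-action on $\PP^2$ has an isolated source or sink, and there we control the limit of the diagonal only along curvilinear schemes.
\end{remark}

\begin{remark}
Deducing effectivity of nef classes from a degeneration of the diagonal is Li's idea \cite{L15}, which builds on \cite{Hi84} and \cite{FMSS95}. Lehmann and Ottem \cite[\S3]{LO18} observe that no decomposition as in Theorem \ref{thm:toric} exists for the blowup of $\PP^2$ at five or more general points, even for $m=1$. Our bases are inspired by those of Mallavibarrena and Sols \cite{MS90} and of Hermoso and Sols \cite{HS96}, who obtain a triangular intersection matrix. They are also inspired by the work of Grojnowski and Nakajima on schemes supported on a curve (\cite{G96}, \cite[Ch.~9]{N99}). Theorem \ref{thm:negative} uses positive forms as in \cite{DELV11}, and non-algebraic classes as in \cite{V10} and \cite{LO18}.
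\end{remark}

Section \ref{sec:prelim} contains background and four lemmas on cycles in $X\times X$. In Section \ref{sec:bases} we construct the dual bases. In Section \ref{sec:limit} we analyze the limit of the diagonal, and in Section \ref{sec:main} we prove the three positive results. Section \ref{sec:negative} gives the counterexamples, using the computations of Appendix \ref{app}.

\section{Preliminaries on cycles and Hilbert schemes of points}\label{sec:prelim}

\subsection{Cycles and their cones}
We work over $\C$, and subvarieties are closed and irreducible. Let $X$ be smooth and projective. We write $A^k(X)$ for the Chow group of codimension $k$ cycles with integer coefficients, and $N^k(X)$ for the real vector space of such cycles modulo numerical equivalence. The classes of subvarieties span the \emph{effective cone} $\Eff^k(X)\subseteq N^k(X)$, whose closure $\Psef^k(X)$ is the \emph{pseudoeffective cone}. A class of codimension $k$ is \emph{nef} if it has nonnegative degree on each $k$-dimensional subvariety. These classes form the cone $\Nef^k(X)$, and pullbacks of nef classes are nef. By duality of closed cones,
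\begin{equation}\label{eq:dual}
\Nef^k(X)\subseteq\Psef^k(X)\iff \alpha\cdot\beta\ge0\ \text{ for all }\alpha\in\Nef^k(X),\ \beta\in\Nef^{\dim X-k}(X).
\end{equation}
In particular, the containment holds for $k$ if and only if it holds for $\dim X-k$.

\subsection{Schemes supported on a curve}
Let $S$ be a smooth projective surface. A finite subscheme is \emph{punctual} if its support is one point, and \emph{curvilinear} if it lies locally on a smooth curve. By Brian\c{c}on's theorem \cite{Br77}, the punctual schemes of length $a$ at a given point form an irreducible variety of dimension $a-1$. These varieties form a locally trivial family over $S$. So we get an irreducible locus whenever we choose distinct support points in an irreducible family, and then a punctual scheme of prescribed length at each. We use this without further comment.

\begin{lemma}\label{lem:dim}
Let $C\subseteq S$ be a possibly reducible curve with $r$ distinct marked points. The schemes of length $a$ whose support lies in $C$ and contains the marked points form a locus of dimension at most $a-r$.
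\end{lemma}

\begin{proof}
Stratify by the lengths at the support points. A support point of length $e$ contributes $e-1$ parameters if it is marked, and at most $e$ otherwise.
\end{proof}

\subsection{Techniques for comparing the nef and effective cones}
Let $\Lambda\subseteq X\times X$ be a subvariety of dimension $i+j$. For $\alpha\in N^i(X)$ and $\beta\in N^j(X)$, put
\[\langle\alpha,\beta\rangle_\Lambda=\pr_1^*\alpha\cdot\pr_2^*\beta\cdot[\Lambda].\]
When $\Lambda$ is the diagonal $\Delta_X$ this is $\alpha\cdot\beta$.

\begin{definition}
A class in the Chow ring of $X\times X$ is \emph{split} if it equals a finite sum $\sum[V_i\times W_i]$ for subvarieties $V_i,W_i\subseteq X$, with repetitions allowed.
\end{definition}

\begin{lemma}\label{lem:split}
If a positive multiple of $[\Lambda]$ is split, then $\langle\alpha,\beta\rangle_\Lambda\ge0$ for nef $\alpha,\beta$. If $[\Delta_X]=\sum[V_i\times W_i]$, then every $\alpha\in A^k(X)$ satisfies
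\[\alpha=\sum_{\dim V_i=k}(\alpha\cdot V_i)\,[W_i].\]
\end{lemma}

\begin{proof}
The number $\langle\alpha,\beta\rangle_{V\times W}$ is $(\alpha\cdot V)(\beta\cdot W)$ if the dimensions match, and is zero otherwise. The second claim follows from $\alpha=\pr_{2*}(\pr_1^*\alpha\cdot[\Delta_X])$.
\end{proof}

The next two lemmas produce split classes. In both, $B$ is a product of projective spaces and $V,W\subseteq X\times B$ are subvarieties dominating $B$. The fiber product $V\times_BW$ is the preimage of $\Delta_B$ in $V\times W$. Hence each of its components has dimension at least $\dim V+\dim W-\dim B$.

\begin{lemma}\label{lem:fiber}
If $V\times_BW$ is irreducible, then the pushforward of its class to $X\times X$ is split.
\end{lemma}

\begin{proof}
The fiber product surjects onto $V$ and $W$. By generic smoothness, $V\times W\to B\times B$ is therefore smooth at its general point. So its class is the pullback of $[\Delta_B]$ capped with $[V\times W]$. Now $[\Delta_B]$ is a sum of classes $h\times h'$, where $h$ and $h'$ are monomials in the hyperplane classes of $B$. Hyperplane classes are basepoint free, so $h\cap[V]$ and $h'\cap[W]$ are represented by effective cycles.
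\end{proof}

\begin{lemma}\label{lem:irred}
Suppose that all fibers of $W\to B$ have dimension at most $e=\dim W-\dim B$. Suppose also that $V^\circ\times_BW^\circ$ is irreducible for some dense constructible subsets $V^\circ\subseteq V$ and $W^\circ\subseteq W$. Then $V\times_BW$ is irreducible.
\end{lemma}

\begin{proof}
A component $M$ has dimension at least $\dim V+e$, and the fibers of $M\to V$ have dimension at most $e$. So $M$ surjects onto $V$, with general fiber of dimension $e$. Over a general point of $B$, the fiber of $W\setminus W^\circ$ has dimension less than $e$. Thus a general point of $M$ lies in $V^\circ\times_BW^\circ$, and $M$ is the closure of that set.
\end{proof}

The last lemma requires no splitting at all.

\begin{lemma}\label{lem:small}
Let $\Lambda\subseteq X\times X$ be a subvariety of dimension $i+j$, and let $\alpha\in\Nef^i(X)$ and $\beta\in\Nef^j(X)$. If $\dim\pr_1(\Lambda)\le i+1$ or $\dim\pr_2(\Lambda)\le j+1$, then $\langle\alpha,\beta\rangle_\Lambda\ge0$.
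\end{lemma}

\begin{proof}
By symmetry assume that $V=\pr_1(\Lambda)$ has dimension $i+d$ with $d\le1$. If $d<0$ the product is zero. Otherwise, the fibers of $\Lambda\to V$ define a rational map from $V$ to the Hilbert scheme of $X$. Resolve it on a smooth projective birational model $V'\to V$. The resulting family $\Lambda'\subseteq V'\times X$ is flat over $V'$, so it is integral and birational to $\Lambda$.

Put $\gamma=\pr_{1*}(\pr_2^*\beta\cdot[\Lambda'])\in N^d(V')$. For a subvariety $C\subseteq V'$ of dimension $d$, flatness gives $\gamma\cdot C=\pr_2^*\beta\cdot[\Lambda'|_C]\ge0$. So $\gamma$ is a nonnegative multiple of $[V']$ or a nef divisor. In both cases it is pseudoeffective. The number $\langle\alpha,\beta\rangle_\Lambda$ is the degree on $\gamma$ of the pullback of $\alpha$, and is therefore nonnegative.
\end{proof}

\section{The Chow ring of $\Hilb_m\FF_e$}\label{sec:bases}

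We first treat Hirzebruch surfaces by a direct computation. The later sections do not depend on it.

Let $\FF_e\to\PP^1$ be a Hirzebruch surface with disjoint sections $C_0,C_\infty$. For $1\le i\le m$ fix fibers $F_i,F_i'$ and points $P_i\in C_0$, $Q_i\in C_\infty$, all lying over distinct points of $\PP^1$. Write $\ell(\lambda)$ for the number of parts of a partition $\lambda$.

\begin{construction}
Let $\tau=(\lambda,\mu,\nu,\rho)$ be a quadruple of partitions of total size $m$. We define subvarieties $V_\tau,W_\tau\subseteq\Hilb_m\FF_e$. A general member of either is a disjoint union of pieces, one for each part and of length equal to that part, as follows.
\begin{center}
\begin{tabular}{c|l|l}
part & piece for $V_\tau$ & piece for $W_\tau$\\
\hline
$\lambda_i$ & distinct points of $F_i$ & punctual, at a varying point of $C_0$\\
$\mu_i$ & distinct points of a varying fiber & punctual, at $P_i$\\
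$\nu_i$ & punctual, at a varying point of $C_\infty$ & distinct points of $F_i'$\\
$\rho_i$ & punctual, at $Q_i$ & distinct points of a varying fiber
\end{tabular}
\end{center}
Then $\dim V_\tau=m+\ell(\mu)-\ell(\rho)$ and $\dim W_\tau=2m-\dim V_\tau$.
\end{construction}

\begin{proposition}\label{prop:bases}
The classes $[V_\tau]$ and $[W_\tau]$ are dual $\Z$-bases of the Chow ring of $\Hilb_m\FF_e$. Hence $\Nef^k(\Hilb_m\FF_e)$ lies in the simplicial cone spanned by the $[W_\tau]$ of codimension $k$.
\end{proposition}

\begin{proof}
Suppose $V_\tau$ and $W_{\tau'}$ have complementary dimensions and both contain $\Gamma$. Write $\Gamma$ in any way as a limit of general members of $V_\tau$ whose pieces and fibers converge. This shows that $\Gamma$ is supported on $C_\infty$ and on $\ell(\lambda)+\ell(\mu)$ fibers, which we call $V$-fibers. Likewise $\Gamma$ is supported on $C_0$ and on $\ell(\nu')+\ell(\rho')$ fibers, the $W$-fibers.

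Each of $P_1,\dots,P_{\ell(\mu')}$ belongs to $\Gamma$, so it lies on a limit of a varying $V$-fiber. Thus $\ell(\mu)\ge\ell(\mu')$, and similarly $\ell(\rho')\ge\ell(\rho)$. The dimensions give $\ell(\mu)-\ell(\rho)=\ell(\mu')-\ell(\rho')$, so both are equalities. Hence the varying $V$-fibers tend to the fibers through these $P_i$, one to each, and likewise for the varying $W$-fibers and the $Q_i$. In particular, all of the $V$-fibers and $W$-fibers are distinct.

A point of $\Gamma$ on a $V$-fiber lies on no $W$-fiber, so it lies on $C_0$. Conversely, each point of $\Gamma\cap C_0$ lies on a $V$-fiber. Near such a point $\Gamma$ is the limit of a single piece for $V_\tau$. It therefore has ideal $(x,y^a)$, in local coordinates where the fiber is $x=0$ and $C_0$ is $y=0$. This scheme meets $C_0$ in length one, so exactly one piece for $W_{\tau'}$ converges to it. That piece is a fixed one exactly when the point is some $P_i$. It follows that $\lambda=\lambda'$ and $\mu=\mu'$. The same argument along $C_\infty$ gives $\nu=\nu'$ and $\rho=\rho'$. It also shows that $V_\tau\cap W_\tau$ is the single point $\Gamma$ just described.

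Analytically near $\Gamma$, the Hilbert scheme and both subvarieties are products over the support of $\Gamma$. At a point of $C_0$ we use the chart of ideals $(x-f(y),g(y))$, where $\deg f<a$ and $g$ is monic of degree $a$. For a part of $\lambda$ the two subvarieties are $\{f=0\}$ and $\{g=y^a\}$. For a part of $\mu$ they are $\{f\text{ is constant}\}$ and $\{g=y^a,\ f(0)=0\}$. These are complementary affine subspaces, and the same holds along $C_\infty$. Hence $V_\tau\cdot W_{\tau'}$ is $1$ if $\tau=\tau'$ and $0$ otherwise.

Finally, $\FF_e$ has four torus fixed points. As in \cite{ES87}, the Hilbert scheme has a cell decomposition indexed by quadruples of partitions of total size $m$. So its Chow ring is free of rank equal to the number of $\tau$, and both families are bases.
\end{proof}

\section{Analyzing the limit of the diagonal}\label{sec:limit}

\subsection{The degeneration}\label{subsec:degen}
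Let $\C^*$ act on a smooth projective surface $S$, and put $X=\Hilb_mS$. The closure of $\{(t,\Gamma,t\Gamma):t\in\C^*\}$ in $\mathbb A^1\times X\times X$ is flat over $\mathbb A^1$. Comparing its fibers over $1$ and $0$ gives a rational equivalence
\begin{equation}\label{eq:limit}
[\Delta_X]=\sum c_\Lambda[\Lambda].
\end{equation}
Here the $c_\Lambda$ are positive integers and the $\Lambda$ are subvarieties of dimension $2m$, which we call the \emph{limit components}.

Each point $(\Gamma,\Gamma')$ of a limit component is the limit of a sequence $(\Gamma_\nu,t_\nu\Gamma_\nu)$ with $t_\nu\to0$. Order the points of $\Gamma_\nu$, repeated according to their lengths, and pass to a subsequence. We may then write the cycles of $\Gamma$ and $\Gamma'$ as $\sum p_i$ and $\sum p_i'$, where
\begin{equation}\label{eq:points}
(p_i,p_i')=\lim_{\nu}\,(p_{i,\nu},\,t_\nu p_{i,\nu}).
\end{equation}

\subsection{Surfaces ruled by orbits}

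\begin{definition}\label{def:ruled}
We say $S$ is \emph{ruled by orbits} if there are an invariant morphism $\pi:S\to\PP^1$ and a nonempty open set $U\subseteq\PP^1$ over which $S$ is equivariantly isomorphic to $U\times\PP^1$, with the action $t(b,z)=(b,tz)$. We put $\Sigma=\PP^1\setminus U$, and write $\sigma_0,\sigma_\infty:\PP^1\to S$ for the sections extending $z=0$ and $z=\infty$.
\end{definition}

Hirzebruch surfaces are ruled by orbits, and the property is preserved by blowing up a fixed point. Every smooth projective toric surface other than $\PP^2$ is an iterated toric blowup of a Hirzebruch surface \cite[\S2.5]{Fu93}, so it is ruled by orbits.

\begin{proposition}\label{prop:ruled}
If $S$ is ruled by orbits, then the class of every limit component $\Lambda$ is split.
\end{proposition}

\begin{proof}
\emph{Step 1: we describe $\Lambda$.} In \eqref{eq:points}, the points $p_i$ and $p_i'$ lie over the same $b\in\PP^1$. If $b\in U$, then $p_i=\sigma_\infty(b)$ or $p_i'=\sigma_0(b)$. So every $(\Gamma,\Gamma')\in\Lambda$ has two properties.
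\begin{enumerate}
\item[(i)] For each $b$, the parts of $\Gamma$ and $\Gamma'$ supported over $b$ have the same length.
\item[(ii)] If $b\in U$ and this length is positive, then $\sigma_\infty(b)\in\Gamma$ or $\sigma_0(b)\in\Gamma'$.
\end{enumerate}
We sort such pairs into finitely many types. A \emph{type} consists of the following data:
\begin{itemize}
\item disjoint finite index sets $I$ and $J$;
\item for each $i\in I\sqcup J$, two partitions of the same integer $m_i>0$, with one marked part, which belongs to the first partition if $i\in I$ and to the second if $i\in J$;
\item two irreducible components $V_0,W_0$ of the locus of schemes of length $m_0=m-\sum m_i$ supported over $\Sigma$.
\end{itemize}
For $K=I$ or $J$, put $m_K=\sum_{i\in K}m_i$ and $B_K=(\PP^1)^K$. Let $V_K^\circ\subseteq\Hilb_{m_K}S\times B_K$ be the following set of pairs $(\Gamma,b)$. The $b_i$ are distinct points of $U$, the lengths of $\Gamma$ at its points over $b_i$ form the first partition, and the point carrying a marked part is $\sigma_\infty(b_i)$. Define $W_K^\circ$ in the same way, using the second partitions and $\sigma_0$. The closures $V_K,W_K$ are irreducible, and
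\[\dim V_I=m_I,\qquad\dim W_I=m_I+|I|,\qquad\dim V_J=m_J+|J|,\qquad\dim W_J=m_J.\]
By Lemma \ref{lem:dim}, all fibers of $W_I\to B_I$ have dimension at most $m_I$, and all fibers of $V_J\to B_J$ have dimension at most $m_J$. By Lemma \ref{lem:irred}, the variety
\[N=(V_I\times_{B_I}W_I)\times(V_J\times_{B_J}W_J)\times V_0\times W_0\]
is irreducible.

Put $B=B_I\times B_J$. Let $V^\circ\subseteq X\times B$ be the set of pairs $(\Gamma_I\sqcup\Gamma_J\sqcup\Gamma_0,\,b)$ built from points of $V_I^\circ$, $V_J^\circ$ and $V_0$, with all $b_i$ distinct. Define $W^\circ$ likewise, and let $V,W$ be the closures. Then $V^\circ\times_BW^\circ$ is irreducible, of dimension
\[2m_I+2m_J+\dim V_0+\dim W_0\le2m\]
by Lemma \ref{lem:dim}. As the type varies, the images of these sets cover all pairs satisfying (i) and (ii). Since $\dim\Lambda=2m$, there is a type for which equality holds and $\Lambda$ is the closure of the image. Fix this type.

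\emph{Step 2: $V\times_BW$ is irreducible.} Let $M$ be a component, so that $\dim M\ge2m$, and let $(\Gamma,\Gamma',b)$ be a general point of $M$. Let $r_I$ and $r_J$ be the cardinalities of the sets $\{b_i\}_{i\in I}$ and $\{b_i\}_{i\in J}$. Let $r$ be the number of points of $U$ in their union. The image of $M$ in $B$ has dimension at most $r$.

Both $\Gamma$ and $\Gamma'$ are supported over $\Sigma$ and the $b_i$. Moreover $\Gamma$ contains $\sigma_\infty(b_i)$ for $i\in I$, and $\Gamma'$ contains $\sigma_0(b_i)$ for $i\in J$. Indeed, these are closed conditions that hold on $V^\circ$ and $W^\circ$. Lemma \ref{lem:dim} now gives
\[2m\le\dim M\le r+(m-r_I)+(m-r_J).\]
So $r\ge r_I+r_J$. This forces the sets $\{b_i\}_{i\in I}$, $\{b_i\}_{i\in J}$ and $\Sigma$ to be pairwise disjoint.

Let $N'\subseteq N$ be the open set on which this disjointness holds. Taking disjoint unions defines a morphism $u:N'\to X\times X\times B$. Since $N$ is irreducible, the image of $u$ lies in the closure of $V^\circ\times_BW^\circ$. Now write $(\Gamma,b)$ as a limit of points of $V^\circ$ whose three parts converge in $V_I$, $V_J$ and $V_0$. The three limits have disjoint supports, so $\Gamma$ is their disjoint union. The same holds for $\Gamma'$. Hence $(\Gamma,\Gamma',b)$ lies in the image of $u$, and $M$ is the closure of $V^\circ\times_BW^\circ$.

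\emph{Step 3: we remove the labels.} Lemma \ref{lem:fiber} already shows that a multiple of $[\Lambda]$ is split. Let $G$ be the group of permutations of $I\sqcup J$ that preserve $I$, $J$ and the marked partitions. Then $\overline B=B/G$ is a product of symmetric powers of $\PP^1$, hence of projective spaces. Let $\overline V,\overline W\subseteq X\times\overline B$ be the images of $V,W$. As $V$ and $W$ are $G$-stable, $\overline V\times_{\overline B}\overline W$ is the image of $V\times_BW$, so it is irreducible.

On a dense open subset of it, exactly one of the two alternatives in (ii) holds at each $b_i$. There the point of $\overline B$ can be read off from $(\Gamma,\Gamma')$. So $\overline V\times_{\overline B}\overline W\to\Lambda$ is birational, and $[\Lambda]$ is split by Lemma \ref{lem:fiber}.
\end{proof}

\subsection{The projective plane}
Now let $S=\PP^2$ with the action $t[x:y:z]=[tx:ty:z]$. It fixes the point $Q=[0:0:1]$ and every point of the line $L=\{z=0\}$. Write $\Gamma'_Q$ for the part of $\Gamma'$ supported at $Q$.

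\begin{proposition}\label{prop:plane}
Let $\Lambda$ be a limit component such that $\Gamma'_Q$ is empty or curvilinear for general $(\Gamma,\Gamma')\in\Lambda$. Then a positive multiple of $[\Lambda]$ is split.
\end{proposition}

\begin{proof}
Let $(\Gamma,\Gamma')\in\Lambda$ be general, and let $a$ be the length of $\Gamma'_Q$. In \eqref{eq:points}, if $p_i'\ne Q$ then $p_i$ is the projection of $p_i'$ from $Q$ to $L$. So the cycle of $\Gamma$ is
\[D+m_1b_1+\dots+m_lb_l.\]
Here the $b_i$ are distinct points of $L$, and $m_i>0$ is the length of the part of $\Gamma'$ supported on $\overline{Qb_i}\setminus\{Q\}$. The cycle $D$ is the sum of the $a$ points $p_i$ with $p_i'=Q$. If $a\ge2$, let $s\in L$ be the point on the tangent line to $\Gamma'_Q$.

\emph{Step 1: if $a\ge2$, then $D$ is supported on a line $R$ through $s$.} Choose coordinates with $s=[1:0:0]$. Then $\Gamma'_Q$ has ideal $(y-f(x),x^a)$, where $\deg f<a$ and $f(0)=f'(0)=0$. For large $\nu$, the part of $t_\nu\Gamma_\nu$ near $Q$ lies on a curve $y=f_\nu(x)$, with $\deg f_\nu<a$ and $f_\nu\to f$. Its points $(x_\nu,y_\nu)$ tend to $Q$, so they satisfy $y_\nu=f_\nu(0)+\epsilon_\nu x_\nu$ with $\epsilon_\nu\to0$. The corresponding points of $\Gamma_\nu$ are $[x_\nu:y_\nu:t_\nu]$. At the vector $(x_\nu,y_\nu,t_\nu)$, the linear form
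\[\frac{t_\nu\,y-f_\nu(0)\,z}{\max(|t_\nu|,|f_\nu(0)|)}\]
has absolute value at most $|\epsilon_\nu||x_\nu|$. A subsequence of these forms converges to a nonzero form, which vanishes at $s$ and on the support of $D$.

\emph{Step 2: the support of $D$ misses $L$.} We may assume $a\ge1$. For fixed $a$ and $l$, the scheme $\Gamma'$ depends on at most $m-1+l$ parameters, by Lemma \ref{lem:dim}. We use the same lemma to count the choices of $\Gamma$ for a given $\Gamma'$, supposing that $D$ meets $L$.

If $D$ is supported on $L$, there are at most $m-l$ parameters. Otherwise $a\ge2$, $R\ne L$ and $s\in D$. If $s$ is none of the $b_i$, there are at most $1+(m-l-1)$ parameters, counting one for $R$. If $s$ is some $b_i$, there are at most $1+(m-l)$, but this condition costs $\Gamma'$ one parameter. In each case the total is at most $2m-1<\dim\Lambda$, so none of these cases occurs.

\emph{Step 3: $\Lambda$ comes from an irreducible fiber product.} If $a\le1$, let $B=L^l$ parametrize the $b_i$. If $a\ge2$, let $B=L^{l+1}$ parametrize the $b_i$ and $s$. Let $W^\circ\subseteq X\times B$ parametrize all schemes $\Gamma'$ as above, with the same lengths at their support points as our general one. Its nonempty fibers over $B$ have dimension $e=m-\min(a,2)$.

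Let $V^\circ\subseteq X\times B$ parametrize the unions of punctual schemes of lengths $m_i$ at the distinct points $b_i$ with a scheme of length $a$ off $L$. We require the latter to have the same multiplicities as $D$ and, if $a\ge2$, to be supported on a line through $s$. The nonempty fibers of $V^\circ$ have dimension $m-l+\min(a,1)$. So $V^\circ\times_BW^\circ$ is irreducible of dimension $2m$, and $\Lambda$ is the closure of its image. Let $V,W$ be the closures of $V^\circ,W^\circ$.

Consider any fiber of $W\to B$. Its members are supported on $Q$ and the lines $\overline{Qb_i}$, and they contain $Q$ if $a\ge1$. For $a\le1$, the fiber has dimension at most $e$ by Lemma \ref{lem:dim}. For $a\ge2$, its members contain the length two subscheme of $\overline{Qs}$ at $Q$. If their part at $Q$ has length $a'$, this is a proper closed condition on that part, which then has at most $a'-2$ parameters by Brian\c{c}on's theorem. The rest has at most $m-a'$, so again the fiber has dimension at most $e$. Lemma \ref{lem:irred} shows that $V\times_BW$ is irreducible. It is generically finite over $\Lambda$, and Lemma \ref{lem:fiber} finishes the proof.
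\end{proof}

\section{Nef and effective cones in higher codimension}\label{sec:main}

\begin{theorem}\label{thm:toric}
Let $S$ be a smooth projective toric surface other than $\PP^2$, or more generally a surface ruled by orbits. Let $X=\Hilb_mS$. Then $[\Delta_X]=\sum[V_i\times W_i]$ for finitely many subvarieties $V_i,W_i\subseteq X$. Every nef class in $A^k(X)$ is a nonnegative integer combination of the $[W_i]$, and
\[\Nef^k(X)\subseteq\Eff^k(X)\qquad\text{for all }k.\]
\end{theorem}

\begin{proof}
By \eqref{eq:limit} and Proposition \ref{prop:ruled}, the class $[\Delta_X]$ is split. Now apply the formula of Lemma \ref{lem:split}, which by linearity also holds in $N^k(X)$.
\end{proof}

\begin{theorem}\label{thm:plane}
Let $X=\Hilb_m\PP^2$. If $k\le7$ or $k\ge2m-7$, then $\Nef^k(X)\subseteq\Psef^k(X)$.
\end{theorem}

\begin{proof}
By \eqref{eq:dual} we may assume $k\le7$. Let $\alpha\in\Nef^k(X)$ and $\beta\in\Nef^{2m-k}(X)$. By \eqref{eq:dual} and \eqref{eq:limit}, it is enough to show that $\langle\alpha,\beta\rangle_\Lambda\ge0$ for each limit component $\Lambda$. If $\dim\pr_2(\Lambda)\le2m-k+1$, this is Lemma \ref{lem:small}. So assume
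\[\dim\pr_2(\Lambda)\ge2m-k+2\ge2m-5.\]

A punctual scheme at $Q$ that is not curvilinear has length $a\ge3$. For $a=3$ there is only one. For $a\ge4$ they form a proper closed subset of the punctual Hilbert scheme, of dimension at most $a-2$. Adding $2(m-a)$ parameters for the other points, we find that the schemes $\Gamma'$ with $\Gamma'_Q$ of this kind form a locus of dimension at most $2m-6$. So Proposition \ref{prop:plane} applies to $\Lambda$, and Lemma \ref{lem:split} gives the inequality.
\end{proof}

Let a connected reductive group with Borel subgroup $\mathbf B$ act on a projective variety $X$. The \emph{complexity} of the action is the codimension $c$ of a general $\mathbf B$-orbit. We need two known facts.
\begin{itemize}
\item In any $\mathbf B$-stable subvariety of $X$, a general $\mathbf B$-orbit has codimension at most $c$ (\cite{Vi86}; see also \cite{Kn95}).
\item If a connected solvable linear group acts on a projective variety, then each effective cycle is rationally equivalent to an effective cycle with stable components (\cite{Hi84}, \cite{FMSS95}; see \cite[\S3]{L15}).
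\end{itemize}

\begin{theorem}\label{thm:complexity}
Let $X$ be a smooth projective variety with an action of a connected reductive group of complexity at most $3$. Then products of nef classes on $X$ are nef, and $\Nef^k(X)\subseteq\Psef^k(X)$ for all $k$.
\end{theorem}

\begin{proof}
Let $\alpha\in\Nef^i(X)$ and $\beta\in\Nef^j(X)$, and let $Z\subseteq X$ be a subvariety of dimension $i+j$. Then $\alpha\cdot\beta\cdot Z=\langle\alpha,\beta\rangle_{\Delta_Z}$. By the second fact, it suffices to show that $\langle\alpha,\beta\rangle_\Lambda\ge0$ for each $(\mathbf B\times\mathbf B)$-stable subvariety $\Lambda$ of dimension $i+j$.

Put $V=\pr_1(\Lambda)$ and $W=\pr_2(\Lambda)$, and let $(v,w)\in\Lambda$ be general. The fiber of $\Lambda$ over $v$ has dimension $i+j-\dim V$. It contains the orbit $\mathbf Bw$, which has dimension at least $\dim W-3$ by the first fact. Hence
\[(\dim V-i)+(\dim W-j)\le3.\]
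One of the two summands is at most $1$, so Lemma \ref{lem:small} applies. Thus $\alpha\cdot\beta$ is nef. The last claim follows by taking $i+j=\dim X$ in \eqref{eq:dual}.
\end{proof}

The bound $3$ is sharp, as the abelian fourfolds of \cite{DELV11} have complexity $4$ for the trivial group.

\begin{corollary}
For all $n\ge2$, nef classes on the smooth variety $\Hilb_3\PP^n$ are pseudoeffective, and their products are nef.
\end{corollary}

\begin{proof}
A Borel subgroup of $\mathrm{GL}_{n+1}$ has a dense orbit on the Grassmannian of planes in $\PP^n$. The stabilizer of a general plane acts on it as a Borel subgroup of $\mathrm{PGL}_3$. This group has dimension $5$ and fixes a point, so the stabilizer of a general triple in the plane is finite. Triples in a plane have $6$ parameters, so the complexity is $1$.
\end{proof}

\section{Nef classes that are not pseudoeffective}\label{sec:negative}

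A real $(k,k)$-form is \emph{weakly positive} if it is nonnegative on every complex $k$-dimensional tangent subspace. This property is preserved by pullback and by multiplication with semipositive $(1,1)$-forms \cite[III.1]{De}.

The Lefschetz standard conjecture holds for surfaces, smooth hypersurfaces, abelian varieties, and their products. So on these varieties the K\"unneth components of the diagonal are algebraic, and numerical and homological equivalence agree (\cite{Kl68}, \cite{Lie68}). A closed weakly positive form $\beta$ then defines a nef numerical class, namely the functional $Z\mapsto\int_Z\beta$. Its product with an algebraic class $\alpha$ is $\int\alpha\wedge\beta$, even if the cohomology class of $\beta$ is not algebraic.

\begin{lemma}\label{lem:transfer}
Let a finite group $G$ act on a smooth projective variety $Y$ on which numerical and homological equivalence agree. Let $h:X\to Y/G$ be a birational morphism with $X$ smooth and projective. If $Y$ has $G$-invariant nef classes $\alpha,\beta$ of complementary codimensions with $\alpha\cdot\beta<0$, then so does $X$, without the invariance, in the same codimensions.
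\end{lemma}

\begin{proof}
The class $\alpha$ is the pullback of a class $\bar\alpha\in H^*(Y/G,\R)$. Put $\alpha_X=h^*\bar\alpha$. Choose a smooth projective $Y'$ with a birational morphism $f:Y'\to Y$ and a generically finite morphism $g:Y'\to X$ that agree over $Y/G$. Then $g^*\alpha_X=f^*\alpha$, so $\alpha_X=(\deg g)^{-1}g_*f^*\alpha$ is algebraic. It is nef, because every subvariety of $X$ is the image of a subvariety of $Y'$ of the same dimension. Define $\beta_X$ likewise. Then $\alpha_X\cdot\beta_X=(\deg g)^{-1}\alpha\cdot\beta<0$.
\end{proof}

\begin{theorem}\label{thm:negative}
We have $\Nef^k(X)\not\subseteq\Psef^k(X)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $X=\Hilb_mS$, where $S$ is a smooth projective surface with $p_g>0$, and $2\le k\le2m-2$.
\item[(b)] $X=\Hilb_mS$ with $m\ge2$, and $k=2$ or $2m-2$. Here $E=\C/\Z[\zeta]$ with $\zeta$ a primitive cube root of unity, and $S$ is the minimal resolution of the quotient of $E\times E$ by the scalar $\zeta$. This surface is rational.
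\item[(c)] $X=Y\times Y$, where $Y$ is a smooth cubic fourfold, and $k=4$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:dual} we must find nef classes with negative product. For (c), take the classes $\alpha_0,\beta_0$ of Lemma \ref{lem:hodge}.

For (a) we use the notation of Lemma \ref{lem:hodge} with $Y=S$. Subscripts denote pullback from the factors of $S^m$, and $\alpha_0,\beta_0$ are pulled back from the first two. Choose $e_3,\dots,e_m\in\{0,1,2\}$ with sum $k-2$. Put $\theta=\prod_{l\ge3}\omega_l^{e_l}$ and $\theta'=\prod_{l\ge3}\omega_l^{2-e_l}$, and set
\[\alpha=\sum_{g\in\mathfrak S_m}g^*(\alpha_0\theta),\qquad\beta=\sum_{g\in\mathfrak S_m}g^*(\beta_0\theta').\]
These forms are invariant and weakly positive, and the class of $\alpha$ is algebraic. Their product is $m!\sum_g\int\alpha_0\theta\wedge g^*(\beta_0\theta')$.

Let $u$ be the number of $e_l$ equal to $1$. The form $\alpha_0\theta$ has degree $2$ in exactly $u+2$ factors. The terms of $\beta_0\theta'$ coming from $\omega_1^2+\omega_2^2$ have degree $2$ in exactly $u$ factors, so they contribute zero. The terms coming from $\kappa$ involve $\gamma$ or $\bar\gamma$ in two factors. Since $\gamma\wedge\omega=0$, they contribute zero unless $g$ preserves $\{1,2\}$. In that case the contribution is
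\[\Big(\int_{S^2}\alpha_0\wedge\kappa\Big)\Big(\int_{S^{m-2}}\theta\wedge g^*\theta'\Big)\le0,\]
with strict inequality for the identity. So $\alpha\cdot\beta<0$. Now apply Lemma \ref{lem:transfer} to the Hilbert--Chow morphism.

For (b), put $A=E\times E$. It has no nonzero $\zeta$-invariant holomorphic $1$-form or bicanonical form, so $S$ is rational by Castelnuovo's criterion. Let $\alpha_0^{ij},\beta_0^{ij}$ be the forms of Lemma \ref{lem:abelian}, pulled back from the factors $i,j$ of $A^m$, and set
\[\alpha=\sum_{i<j}\alpha_0^{ij},\qquad\beta=\sum_{i<j}\beta_0^{ij}\prod_{l\ne i,j}\omega_l^2.\]
These forms are invariant under $G=(\Z/3)^m\rtimes\mathfrak S_m$. On a power of an elliptic curve with complex multiplication, every constant weakly positive form is an algebraic nef class \cite[Theorem A]{DELV11}. The form $\beta_0^{ij}$ has degree $2$ in both factors $i$ and $j$, so only terms with the same pair of indices contribute to $\alpha\cdot\beta$. Each of these is negative. Now apply Lemma \ref{lem:transfer} to $\Hilb_mS\to A^m/G$.
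\end{proof}

\appendix
\section{Some computations with positive forms}\label{app}

Let $Y$ be a surface with $p_g>0$ or a smooth cubic fourfold, and write $\dim Y=2d$. Let $\omega$ be a K\"ahler form in an ample class. In both cases
\[H^{2d}(Y,\C)=H^{d+1,d-1}\oplus H^{d,d}\oplus H^{d-1,d+1},\]
and the first summand is nonzero and primitive. Choose a nonzero harmonic form $\gamma$ in it. By the Hodge--Riemann relations, $\int_Y\gamma\wedge\bar\gamma\ne0$.

On $Y\times Y$, let $\delta$ be the harmonic form representing the K\"unneth component of the diagonal in $H^{2d}\otimes H^{2d}$. Put $\kappa=\pm(\gamma_1\wedge\bar\gamma_2+\bar\gamma_1\wedge\gamma_2)$, with the sign chosen so that $\int\delta\wedge\kappa=\pm2\int_Y\gamma\wedge\bar\gamma$ is positive.

\begin{lemma}\label{lem:hodge}
For large $C$, the forms
\[\alpha_0=C\,\omega_1^d\omega_2^d-\delta,\qquad\beta_0=C\,(\omega_1^{d+1}\omega_2^{d-1}+\omega_1^{d-1}\omega_2^{d+1})+\kappa\]
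are weakly positive. The class of $\alpha_0$ is algebraic, and $\int\alpha_0\wedge\beta_0=\int\alpha_0\wedge\kappa<0$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a $2d$-dimensional subspace of a tangent space $T_1\oplus T_2$ of $Y\times Y$. Write the wedge product of an orthonormal basis of $\Pi$ as $\sum v_a$, with $v_a\in\bigwedge^aT_1\otimes\bigwedge^{2d-a}T_2$. Up to a positive constant, the value of $\omega_1^a\omega_2^{2d-a}$ on $\Pi$ is $|v_a|^2$. If $H_1,H_2$ are the Hermitian matrices of $\omega_1,\omega_2$ on $\Pi$, then
\[\sum|v_a|^2t^a=\det(tH_1+H_2).\]
Since $H_1+H_2$ is the identity, this polynomial has only real roots. So its coefficients are log-concave, and $|v_{d-1}||v_{d+1}|\le|v_d|^2$.

Let $\phi,\psi$ be forms on $Y$ of types $(a,b)$ and $(b,a)$, where $a+b=2d$. By compactness, the value of $\phi_1\wedge\psi_2$ on $\Pi$ is bounded by a constant times $|v_a||v_b|$. The form $\delta$ is a sum of such terms with $|a-b|\le2$, so it is bounded by a constant times $|v_d|^2$. The form $\kappa$ is bounded by a constant times $|v_{d-1}|^2+|v_{d+1}|^2$. This proves weak positivity.

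Finally, $\alpha_0$ lies in $H^{2d}\otimes H^{2d}$, so it is orthogonal to $\beta_0-\kappa$. As $\gamma$ is primitive, $\int\alpha_0\wedge\kappa=-\int\delta\wedge\kappa<0$.
\end{proof}

Now let $A=E\times E$ as in Theorem \ref{thm:negative}, with coordinates $z,w$ and $\omega=i\,dz\wedge d\bar z+i\,dw\wedge d\bar w$. On $A\times A$ put $\eta=dz_1\wedge dw_2+dz_2\wedge dw_1$.

\begin{lemma}\label{lem:abelian}
The forms $\beta_0=\eta\wedge\bar\eta$ and $\alpha_0=\frac12(\omega_1+\omega_2)^2-\beta_0$ are weakly positive, and $\int\alpha_0\wedge\beta_0<0$. Both are invariant under exchanging the two factors and under multiplying either factor by $\zeta$.
\end{lemma}

\begin{proof}
The exchange fixes $\eta$ and the multiplications scale it by $\zeta$, which gives the invariance. On a plane with orthonormal basis $u,v$, the two forms are $|\eta(u,v)|^2$ and $1-|\eta(u,v)|^2$ times the volume form. The matrix of $\eta$ is unitary, so $|\eta(u,v)|\le1$. Lastly, $\frac12(\omega_1+\omega_2)^2\wedge\beta_0$ is twice the volume form of $A\times A$, while $\beta_0^2=\eta^2\wedge\bar\eta^2$ is four times it.
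\end{proof}

\end{document}
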